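\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Topologically enforced boundary instabilities\\ of disordered bosonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
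\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qedbox}{\hfill $\Box$\par\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
A quadratic bosonic Hamiltonian can be dynamically stable in the bulk and yet amplify at its boundary. It is shown that, in the presence of disorder, bulk topology can make this unavoidable. The spectrum of a strongly stable Bogoliubov-de Gennes Hamiltonian consists of clusters of alternating Krein signature. If one cluster of a planar system has a non-zero Chern number, then arbitrarily weak random on-site frequencies and drives almost surely destabilize every connected half-space system, whatever its boundary condition. The vacuum is amplified exponentially fast, and the number of unstable modes of a large sample is proportional to its perimeter. For the standard disorder spaces, the condition on the Chern numbers is also necessary. The proof rests on a converse of Krein's stability theorem for random on-site perturbations, which holds in every dimension and for general ergodic backgrounds.
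\end{abstract}

\section{Introduction}

Driven photonic lattices and quenched condensates are described by quadratic bosonic Hamiltonians of indefinite sign. Their boundary modes can grow exponentially while all bulk modes oscillate. This was found in particular models by Barnett \cite{Bar} and by Galilo, Lee and Barnett \cite{GLB}, and it is the working principle of the topological amplifier of Peano, Houde, Marquardt and Clerk \cite{PHMC}. Peano and Schulz-Baldes \cite{PSB} proved a bulk-boundary correspondence for disordered Bogoliubov-de Gennes (BdG) Hamiltonians with positive energy. For indefinite energy, they described a scenario in which edge bands of opposite Krein signature overlap and should become unstable unless a symmetry prevents it. Chaudhary, Levin and Clerk \cite{CLC} attached two Chern numbers to each gap of a periodic system and argued similarly when both are non-zero. More recently, Gardin, Cobanera and Tettamanzi \cite{GCT} obtained correspondences for periodic systems without stability assumptions; their Chern numbers count boundary modes at a given real frequency. We know of no general theorem saying which bulk systems must have an unstable boundary once disorder is present. The present paper gives one. Its contents are the following.

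\begin{itemize}

\item The relevant invariants are identified as the Chern numbers of the {\em Krein clusters}, the maximal groups of consecutive bands of equal signature. In two dimensions and for the standard disorder spaces, they all vanish if and only if some boundary condition is strongly stable in Krein's sense (Section~\ref{sec-Top}).

\item If one of these numbers is non-zero, every connected boundary is almost surely unstable under arbitrarily weak on-site disorder. The instability is not just a feature of the spectrum: the local particle number grows exponentially with positive probability, and finite samples have a positive density of unstable modes along the boundary. This proves the instability predicted in the second scenario of \cite{PSB}, and it also covers systems without counter-signature edge bands (Theorem~\ref{theo-Main} in Section~\ref{sec-Unstable}).

\item Behind this is a statement not involving topology: a connected lattice system remains stable under weak on-site disorder only if it is strongly stable (Theorem~\ref{theo-Krein}, proved in Sections~\ref{sec-Rigid} and \ref{sec-Growth}).

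\end{itemize}

The classical theorem of Krein, Gelfand and Lidskii \cite{YS,DK} says that a system which is not strongly stable is destabilized by {\em some} small perturbation; see \cite{HM} for continuous spectra and \cite{UFCV} for periodic bosonic systems. That perturbation is tailored to the system and is in general non-local. Here it is on-site and random, and nothing is assumed about the spectral type of the colliding states. The argument of Section~\ref{sec-Growth} is modeled on Kotani theory \cite{Kot}, with the sum of all growth rates in place of the Lyapunov exponent. It uses no transfer matrices. We also use the estimates of Wegner \cite{Weg} and Minami \cite{Min}, and the non-vanishing of Green functions in the manner of Jak\v{s}i\'c and Last \cite{JL}. The method gives neither the dependence of the growth rate on the disorder strength nor the frequencies of the unstable modes.

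\section{Generalities on the stability of BdG Hamiltonians}
\label{sec-Gen}

Throughout, $c$ and $C$ are positive constants that may change from line to line. For an operator $T$ we write $\re T=\frac12(T+T^*)$ and $\im T=\frac1{2\imath}(T-T^*)$.

\subsection{Bulk and half-space Hamiltonians}

We use the framework of \cite{PSB,PS}. On $\ell^2(\ZM^d)\otimes\CM^L\otimes\CM^2$ let
$$
J\;=\;\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}\;,
\qquad
K\;=\;\begin{pmatrix}0&\one\\ \one&0\end{pmatrix}\;.
$$
A BdG Hamiltonian is an operator $H=JA$ with bounded $A=A^*=K\overline{A}K$. The vector of annihilation and creation operators evolves by $e^{-\imath tH}$, and $H$ is {\em dynamically stable} if its spectrum is real.

Let $\Omega$ be a compact metric space with a $\ZM^d$-action and an invariant probability measure $\PM$ of full support. The bulk Hamiltonian is a covariant family $H_\omega=JA_\omega$ of finite range whose matrix elements are continuous in $\omega$. For $d\geq2$, let $\Pi$ be the restriction to $\ZM^{d-1}\times\NM$, where $\NM=\{0,1,\ldots\}$. The last coordinate is called the depth. A half-space Hamiltonian is
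$$
\widehat H_\omega\;=\;J\widehat A_\omega\;,
\qquad
\widehat A_\omega\;=\;\Pi A_\omega\Pi^*+\widetilde A_\omega\;.
$$
The {\em boundary condition} $\widetilde A_\omega=\widetilde A_\omega^*=K\overline{\widetilde A_\omega}K$ has finite range, is supported in a strip of finite depth, has continuous matrix elements and is covariant along the boundary. Its sign and size are arbitrary. We denote by $R$ a common bound on the ranges. The measure $\PM$ is assumed to be ergodic under $\ZM^{d-1}$ in statements on the half-space, and under $\ZM^d$ in statements on the bulk. The norm closures of the edge, half-space and bulk families form the exact sequence $0\to\Ee\to T(\Aa)\to\Aa\to0$ of \cite{KRS,PS}.

A {\em mode} is a pair of a lattice site and one of the $L$ orbitals. Let us link two modes if the $2\times2$ block of the Hamiltonian between them is non-zero. The Hamiltonian is called {\em connected} if this graph is connected (for a family: almost surely).

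\subsection{Strong stability}

We call $H$ {\em strongly stable} if there are a real polynomial $p$ and $c>0$ with
\begin{equation}
\label{eq-Strong}
J\,p(H)\;\geq\;c\;.
\end{equation}
For a family, $p$ and $c$ must be common to all members, and $\sigma(H)$ is the spectrum in the C$^*$-algebra. Condition \eqref{eq-Strong} is open in the norm topology, and $p(E)=E$ gives the strictly positive energies of \cite{PSB}. The following standard facts \cite{DK,Lan} say that \eqref{eq-Strong} is Krein's condition that the spectra of positive and negative signature be disjoint.

\begin{proposi}
\label{prop-Strong}
{\rm (i)} If \eqref{eq-Strong} holds, then $\sigma(H)$ is real and contains no zero of $p$. The sets $\sigma_\pm=\{E\in\sigma(H):\pm p(E)>0\}$ do not depend on $p$, and $\sigma_-=-\sigma_+$. There are selfadjoint operators $X=-JXJ=K\overline XK$ and $D=\diag(h,\overline h)$ with $\sigma(h)=\sigma_+$ and
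$$
A\;=\;e^{-X}De^{-X}\;,\qquad H\;=\;e^{X}JDe^{-X}\;.
$$
Both are norm limits of polynomials in $A$ and $J$, at a rate depending only on $p$, $c$ and $\|A\|$.

\noindent {\rm (ii)} Suppose that $S^2=\one$, $[S,H]=0$ and $C^{-1}\leq SJ\leq C$, and that the spectra of $H$ on the two eigenspaces of $S$ have distance at least $g>0$. Then $Jp(H)\geq(2C)^{-1}$ for a polynomial whose degree and coefficients are bounded in terms of $g$ and $\|A\|$.
\end{proposi}

\noindent{\bf Proof.} (i) The operator $H$ is selfadjoint for the equivalent scalar product defined by $Jp(H)$, and $p(H)$ is invertible. The polynomials satisfying \eqref{eq-Strong} for some $c$ form a convex set, so they all have the same sign on $\sigma(H)$. By $K\overline HK=-H$, this set contains $-p(-\,\cdot\,)$ along with $p$. Put $S=\sgn p(H)$. Then $JS=Jp(H)|p(H)|^{-1}$ is positive and invertible, hence so is its inverse $SJ$. Take $X=\frac12\log(SJ)$ and $D=e^XAe^X$. The symmetries of $X$ follow from $J(SJ)J=(SJ)^{-1}$ and $K\overline SK=-S$. Moreover, $JD=e^{-X}He^X$ commutes with $e^{-X}Se^X=J$. The last claim follows from the Weierstrass theorem.

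(ii) Both $H$ and $S$ are selfadjoint for the scalar product defined by $JS$. One has $S=f(H)$ for a function with $|f|\leq1$ and Lipschitz constant $2/g$. Choose $p$ with $|p-f|\leq\frac12$ on $[-\|A\|,\|A\|]$. Then $Jp(H)\geq\frac12JS$.
\qedbox

\subsection{On-site disorder}

On each mode we add the term
$$
V\;=\;\begin{pmatrix}\alpha&\imath\beta\\-\imath\beta&\alpha\end{pmatrix}\;,
\qquad\mbox{that is,}\qquad
\alpha\,{\mathfrak a}^*{\mathfrak a}+\frac{\imath\beta}{2}\,({\mathfrak a}^*{\mathfrak a}^*-{\mathfrak a}{\mathfrak a})
\quad\mbox{on Fock space.}
$$
These are fluctuations of the chemical potential and the driving amplitude in Section~5 of \cite{PSB}. The pairs $(\alpha,\beta)\in\RM^2$ of different modes are i.i.d.\ and independent of $\omega$. We call $V$ a {\em disorder of strength $\lambda$} if $|\alpha|+|\beta|\leq\lambda$ and the pair has a bounded density which is bounded away from zero near the origin.

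Let $(\delta_j)$ be the orthonormal basis consisting of the two vectors $2^{-1/2}(1,\mp\imath)^t$ of each mode. In this basis $V$ is diagonal with entries $v_j=\alpha\pm\beta$, and $J$ exchanges the two vectors of each mode. Matrix elements always refer to this basis, and $v,u$ denote real diagonal operators. We write $|j|$ for the distance from the site of $j$ to the origin and $\chi_B$ for the projection onto a set $B$ of indices or sites.

\subsection{Dissipative regularization}

Suppose that $\im A'\geq\eta>0$. Then $\|(A'-EJ)^{-1}\|\leq\eta^{-1}$ for real $E$, so $JA'$ has no real spectrum. Let $S(A')$ be the difference of its Riesz projections for the upper and the lower half-plane. Then
\begin{equation}
\label{eq-Gamma}
\Gamma(A')\;=\;S(A')J\;=\;\frac{\imath}{\pi}\int dE\;(A'-EJ)^{-1}\;,
\qquad
\re\Gamma(A')\;\geq\;0\;.
\end{equation}
The integral is a principal value at infinity. The contributions of $E$ and $-E$ add up to $O(E^{-2})$, uniformly for bounded $A'$. For a finite matrix $A'$, let
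$$
F(A')\;=\;\sum_{z\in\sigma(JA')}|\im z|\;,
$$
counted with algebraic multiplicity. This function is continuous. On $\{\im A'>0\}$ it is the imaginary part of the holomorphic function $\Tr(S(A')JA')$. The derivative of $S$ is off-diagonal with respect to the Riesz projections, so that
\begin{equation}
\label{eq-dF}
dF\;=\;\im\Tr\big(\Gamma(A')\,dA'\big)\;.
\end{equation}
Borrowing a term from Kotani theory, we call a selfadjoint operator $A$ {\em $\varepsilon$-reflectionless} if, for every finitely supported $\phi$, the function $\zeta\mapsto\langle\phi,\Gamma(A+\zeta)\phi\rangle$ continues analytically from the upper half-plane across $(-\varepsilon,\varepsilon)$ and is real on this interval.

\section{Topological invariants of Krein clusters}
\label{sec-Top}

Let the bulk family $H$ be strongly stable. A {\em Krein cluster} is a maximal subset of $\sigma_+$ or of $\sigma_-$ whose convex hull does not meet the other set. There are finitely many clusters and their signatures alternate. Each has a Riesz projection $Q\in\Aa$, and hence a class $\Exp[Q]\in K_1(\Ee)$ under the exponential map of the exact sequence. For $d=2$ it also has the Chern number
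$$
\Ch(Q)\;=\;2\pi\imath\;{\cal T}\big(Q[\nabla_1Q,\nabla_2Q]\big)\;\in\;\ZM\;,
$$
with the trace per unit volume ${\cal T}$ and the non-commutative derivatives $\nabla_j$. This is a homotopy invariant of idempotents \cite{PSB}. By the bulk-boundary correspondence (\cite{KRS} and Chapter~5 of \cite{PS}), $\Ch(Q)$ equals the winding number of $\Exp[Q]$ up to a sign. So $\Ch(Q)\neq0$ implies $\Exp[Q]\neq0$. For $d>2$ the same holds for each even Chern number involving the direction normal to the boundary.

\begin{proposi}
\label{prop-Obstruction}
If $\widehat H$ is strongly stable for some boundary condition, then $\Exp[Q]=0$ for every Krein cluster.
\end{proposi}

\noindent{\bf Proof.} Let $Jp(\widehat H)\geq c$. This inequality passes to the quotient $\Aa$, so $p$ has a zero between any two neighboring clusters. These zeros are not in the spectrum of $\widehat H$, which is real. Each $Q$ therefore lifts to a Riesz projection of $\widehat H$ in $T(\Aa)$, and exactness gives $\Exp[Q]=0$.
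\qedbox

In the plane there is no other obstruction, at least for the disorder spaces used in \cite{PS}. These include the translation invariant case.

\begin{proposi}
\label{prop-Converse}
Let $d=2$ and $\Omega=\Omega_0^{\ZM^2}$ with $\Omega_0$ compact and convex. If all Krein clusters have vanishing Chern number, then $\widehat H$ is strongly stable for some boundary condition.
\end{proposi}

\noindent{\bf Proof.} Take $X$ and $h$ from Proposition~\ref{prop-Strong}, and let $P_i$ be the spectral projections of $h$ on the positive clusters. They sum to $\one$, and conjugation by $e^{tX}$ shows $\Ch(P_i)=0$. Contracting $\Omega_0$ to a point deforms them into translation invariant projections, and the deformation is implemented by a path of unitaries starting at $\one$. The resulting vector bundles over the two-torus have zero Chern number and are thus trivial. Orthonormal frames give a map from the torus to ${\rm U}(L)$ which makes all projections constant and diagonal. After multiplication by a diagonal unitary its determinant does not wind. It is then null-homotopic because ${\rm SU}(L)$ is $2$-connected.

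Hence there is a unitary $W$, connected to $\one$, such that all $W^*P_iW$ are constant on-site projections. It lifts to a half-space unitary $\widehat W$. Set $\widehat h=\widehat W\,\Pi W^*hW\Pi^*\,\widehat W^*$. The compression acts on each block of $W^*hW$ separately, so $\sigma(\widehat h)$ lies in the convex hulls of the positive clusters and is disjoint from $-\sigma(\widehat h)$. With $\widehat X=\Pi X\Pi^*$, the operator
$$
J\,e^{-\widehat X}\diag\big(\widehat h,\overline{\widehat h}\,\big)\,e^{-\widehat X}
$$
is therefore a strongly stable lift of $H$. Its boundary term lies in $\Ee$ and can be approximated in norm by boundary conditions of finite range and depth. As \eqref{eq-Strong} is open, the claim follows.
\qedbox

Adding weak generic hopping terms in a strip makes this Hamiltonian connected, provided that any boundary condition is connected. Let us also note that $Je^{-\widehat X}\Pi D\Pi^*e^{-\widehat X}$ is always a lift of $H$ with real spectrum, whatever the invariants are. Thus $K$-theory alone cannot force an instability.

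\section{Dynamically unstable boundaries}
\label{sec-Unstable}

Let $\Lambda_N=[-N,N]^{d-1}\times[0,2N]$, with restriction map $\Pi_N$. Let ${\mathfrak n}_w(t)$ be the mean number of bosons at time $t$ on the sites $\{0\}\times[0,w]$ when the system $\widehat H_\omega+JV$ starts in the Fock vacuum. By the commutation relations, the occupation $n$ of one mode is given by
\begin{equation}
\label{eq-Occupation}
2+4n\;=\;\sum_j\big\|e^{\imath t(\widehat H_\omega+JV)^*}\delta_j\big\|^2\;,
\end{equation}
where $j$ runs over the two indices of the mode. We say that $\widehat H+JV$ is {\em extensively unstable} if there are $c,C,w>0$ such that the following hold.

\begin{itemize}
\item[(U1)] The spectrum of $\widehat H_\omega+JV$ is almost surely not real.
\item[(U2)] $\EE\log(1+{\mathfrak n}_w(t))\geq ct-C$ for all $t\geq0$.
\item[(U3)] With probability tending to $1$ as $N\to\infty$, the matrix $\Pi_N(\widehat H_\omega+JV)\Pi_N^*$ has at least $cN^{d-1}$ eigenvalues with $\im z\geq c$, and at most $CN^{d-1}$ non-real eigenvalues.
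\end{itemize}

\noindent For the bulk operator $H+JV$ the term has the same meaning, with $w=0$ and with $N^d$ in place of $N^{d-1}$.

\begin{theo}
\label{theo-Main}
Let $H$ be a strongly stable covariant BdG Hamiltonian.

\noindent{\rm (i)} Suppose that $d=2$ and some Krein cluster has $\Ch(Q)\neq0$, or more generally that $d\geq2$ and some Krein cluster has $\Exp[Q]\neq0$. Then there is a $\lambda_0>0$, depending only on the bulk, with the following property. For every connected half-space Hamiltonian $\widehat H$ and every disorder $V$ of strength $0<\lambda\leq\lambda_0$, the bulk $H+JV$ is strongly stable while $\widehat H+JV$ is extensively unstable.

\noindent{\rm (ii)} Suppose that $d=2$, that $\Omega$ is as in Proposition~\ref{prop-Converse} and that all Krein clusters have vanishing Chern number. Then there is a boundary condition for which $\widehat H+JV$ is dynamically stable for all sufficiently weak disorder.
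\end{theo}

This is a consequence of the following converse of Krein's theorem.

\begin{theo}
\label{theo-Krein}
Let $V$ be a disorder of strength $\lambda>0$.

\noindent{\rm (i)} Let $d\geq2$ and suppose that the bulk operators $H_\omega+Jv$ with $\|v\|\leq\lambda$ form a strongly stable family. If $\widehat H$ is connected and not strongly stable, then $\widehat H+JV$ is extensively unstable.

\noindent{\rm (ii)} Let $d\geq1$. If $H$ is connected and not strongly stable, then $H+JV$ is extensively unstable.
\end{theo}

\noindent{\bf Proof} of Theorem~\ref{theo-Main}: Since \eqref{eq-Strong} is open, the hypothesis on the bulk in Theorem~\ref{theo-Krein}(i) holds for $\lambda\leq\lambda_0$. By Proposition~\ref{prop-Obstruction} no $\widehat H$ is strongly stable, which gives (i). Item (ii) follows from Proposition~\ref{prop-Converse} and openness.
\qedbox

Theorem~\ref{theo-Krein}(ii) shows that the strong stability assumed in Theorem~\ref{theo-Main} costs nothing: a connected bulk without it does not survive the disorder in the first place. Here are three examples in $d=2$.

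If $A$ is strictly positive, there are just two clusters and the Dirichlet restriction is strongly stable. Proposition~\ref{prop-Obstruction} then reproduces the sum rule of \cite{SMMO,PSB}, by which the Chern numbers of the positive bands add up to zero.

In the second scenario of \cite{PSB}, a one-particle Hamiltonian $h$ has a lowest band $I_1$ with non-zero Chern number, followed by a band $I_2$, and $I_1-\mu<\mu-I_1<I_2-\mu$. For $A=\diag(h-\mu,\overline h-\mu)$, the band $I_1-\mu$ lies between $\mu-I_2$ and $\mu-I_1$, both of negative signature. It is thus a cluster, and it stays one when a weak drive is added. Theorem~\ref{theo-Main} applies to every connected boundary, and no phase matching of the drive is needed.

Finally, take a positive Chern insulator with a topological gap around $E_0$, and couple it weakly to a trivial flat band of energy $-E_0$. The hole band at $E_0$ splits the Chern bands into two clusters, so the disordered boundary is unstable. In this case no gap has both invariants of \cite{CLC} different from zero.

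Two of the hypotheses cannot simply be dropped. If the flat band in the last example is not coupled, the system is disconnected and remains stable under weak on-site disorder. If there is no pairing and $\beta=0$, the BdG Hamiltonian is selfadjoint.

The proof of Theorem~\ref{theo-Krein} has two independent parts. Section~\ref{sec-Rigid} shows that, without strong stability, some small on-site perturbation fails to be reflectionless. Section~\ref{sec-Growth} shows that one such configuration suffices to make typical samples unstable.

\section{Rigidity of reflectionless Hamiltonians}
\label{sec-Rigid}

In this section $JA$ is a single BdG Hamiltonian of finite range, on the lattice or the half-space.

\begin{theo}
\label{theo-Rigid}
Let $JA$ be connected and $0<\varepsilon\leq1$. If $A+v$ is $\varepsilon$-reflectionless for every $v$ with $\|v\|\leq\varepsilon$, then $JA$ is strongly stable.
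\end{theo}

The hypotheses are assumed throughout the section, and all constants are uniform in $v$. We will see that waves of opposite signature and equal frequency have disjoint supports. This is incompatible with the resonances produced by overlapping spectra.

\subsection{The signature operator}

For a finitely supported unit vector $\phi$, the function $\langle\phi,\Gamma(A+v+\zeta)\phi\rangle$ extends by reflection to $(\CM\setminus\RM)\cup(-\varepsilon,\varepsilon)$. By \eqref{eq-Gamma}, it has non-negative real part there and is bounded by $C$ at $\zeta=\imath$. Hence it is bounded on compact subsets, uniformly in $\phi$ and $v$. Consequently $S(A+v+\zeta)$ continues to a uniformly bounded analytic function $S(v,\zeta)$ on $|\zeta|\leq\frac34\varepsilon$. Put $S(v)=S(v,0)$ and $Q_\pm(v)=\frac12(\one\pm S(v))$. Then
\begin{equation}
\label{eq-S}
S(v)^2\;=\;\one\;,\qquad[S(v),J(A+v)]\;=\;0\;,\qquad C^{-1}\;\leq\;S(v)J\;\leq\;C\;.
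\end{equation}
The lower bound holds because $\Gamma=S(v)J\geq0$ has the inverse $J\Gamma J$. Also $S(v,\mu)=S(v+\mu)$ for real $\mu$, whenever both sides are defined.

Let $\varpi_j=(1+|j|)^{-2d}$, a summable weight. Let $\Ww$ and $\Ww'$ be the $\ell^2$-spaces with weights $\varpi$ and $\varpi^{-1}$. A {\em wave of type $\pm$} for $(v,E)$, with $E$ real, is a vector $\psi\in\Ww$ such that $(A+v-EJ)\psi=0$ and $S(v)\psi=\pm\psi$. This makes sense by the next result.

\begin{proposi}
\label{prop-Disjoint}
For $\|v\|<\varepsilon$, the operator $S(v)$ is bounded on $\Ww$ and on $\Ww'$, and is real analytic in any finite number of the $v_j$ in these operator norms. The derivative $\partial_jS(v)$ maps $\Ww$ to $\Ww'$ with norm at most $C_j$. If $\psi^\pm$ are waves of type $\pm$ for the same $(v,E)$, then
\begin{equation}
\label{eq-Disjoint}
\psi^+_j\,\psi^-_j\;=\;0\qquad\mbox{for all }j\;.
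\end{equation}
\end{proposi}

\noindent{\bf Proof.} Let $|\zeta|=\frac\varepsilon2$ and $\eta=\im\zeta>0$. Conjugation by $(b+|j|)^{\pm d}$ changes $A$ by $O(b^{-1})$ in norm. Choosing $b=C/\eta$, as in the Combes-Thomas argument, one finds that $(A+v+\zeta-EJ)^{-1}$ has norm at most $C\eta^{-d-1}$ on $\Ww$ and on $\Ww'$. This remains true under complex changes of $v$ of norm at most $\frac\eta4$. By \eqref{eq-Gamma} the same bound holds for $S(v,\zeta)$, and Cauchy's estimate bounds a derivative with multi-index $\kappa$ by $C\kappa!\,(4/\eta)^{|\kappa|}\eta^{-d-1}$. Differentiating \eqref{eq-Gamma} in $v_j$ inserts $\delta_j\delta_j^*$ between two resolvents, so $\partial_jS(v,\zeta):\Ww\to\Ww'$ has norm at most $C_j\eta^{-2d-2}$. Taking adjoints gives these bounds for $\im\zeta<0$ as well.

For every $n\in\NM$, the mean value property gives
$$
S(v)\;=\;\int_0^{2\pi}\frac{d\varphi}{2\pi}\;(1-e^{2\imath\varphi})^n\;S\big(v,\tfrac\varepsilon2e^{\imath\varphi}\big)\;.
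$$
The first factor has modulus $(4|\im\zeta|/\varepsilon)^n$. With $n=|\kappa|+2d+2$ one may differentiate under the integral and obtains the bound $\kappa!\,C^{|\kappa|+1}$. This proves analyticity, and likewise the claim on $\partial_jS$.

With $H=J(A+v)$, differentiation of \eqref{eq-S} yields
\begin{equation}
\label{eq-Sylvester}
[S,J\delta_j\delta_j^*]\;=\;[H,\partial_jS]\;.
\end{equation}
Apply $\langle\psi^+,J\,\cdot\,\psi^-\rangle$ to both sides. The right side gives zero, because $\partial_jS\,\psi^-\in\Ww'$ allows $H$ to be moved onto $\psi^+$. Since $JS=S^*J$, the left side gives $2\,\overline{\psi^+_j}\,\psi^-_j$.
\qedbox

By dominated convergence, the integral formula also shows that $S(v)$ is strongly continuous in $v$ for the product topology. This settles all questions of measurability below.

\subsection{Averaging over the chemical potential}

Let $\Xi=\{v:\|v\|\leq\frac\varepsilon4\}$, with the product $dv$ of normalized Lebesgue measures. For $v\in\Xi$, small real $\mu$ and $H=J(A+v+\mu)$, set
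$$
\rho^\pm\;=\;\pm\,\frac{\eta}{(H-E)^2+\eta^2}\;Q_\pm(v+\mu)\,J\;,
\qquad
I_{jk}(v,\eta)\;=\;\int_{-r}^rd\mu\int dE\;\rho^+_{jj}\,\rho^-_{kk}\;.
$$
One has $\rho^\pm\geq0$, because $H$ and $Q_\pm$ are selfadjoint for the scalar product defined by $\Gamma^{-1}$, and $\pm Q_\pm J=Q_\pm\Gamma$.

\begin{proposi}
\label{prop-Average}
There are $r\in(0,\frac{\varepsilon}{16}]$ and $g>0$ such that the following hold for $0<\eta\leq\frac r2$.

\noindent{\rm (i)} $I_{jk}(v,\eta)\leq C$ uniformly in $j,k$, and $I_{jj}(v,\eta)\leq C_j\eta$.

\noindent{\rm (ii)} If $I_{jk}(v,\eta_n)\to0$ for all $j,k$ along some sequence $\eta_n\to0$, then the spectra of $J(A+v)$ on $\Ran Q_+(v)$ and on $\Ran Q_-(v)$ have distance at least $g$.
\end{proposi}

\noindent{\bf Proof.} Fix $v$ and write $Q_\pm(\zeta)=\frac12(\one\pm S(v,\zeta))$. Let $U'=[Q_+',Q_+]U$ with $U(0)=\one$ be Kato's parallel transport \cite{Kat}. It satisfies $U(\zeta)Q_\pm(0)=Q_\pm(\zeta)U(\zeta)$ and is $J$-unitary for real $\zeta$. Equip $\Kk_\pm=\Ran Q_\pm(0)$ with the scalar products $\pm\langle\,\cdot\,,J\,\cdot\,\rangle$. Let $h_\pm(\zeta)$ be the restriction of $U^{-1}J(A+v+\zeta)U$ to $\Kk_\pm$. It is selfadjoint for real $\zeta=\mu$. As $[Q'_+,Q_+]$ is off-diagonal, the quadratic form of $h_\pm'(\mu)$ is $\pm\|U\psi\|^2$. Since $\|U\psi\|^2\geq|\langle\psi,J\psi\rangle|$, this gives $\pm h_\pm'(\mu)\geq1$.

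On the Hilbert-Schmidt operators $Y:\Kk_-\to\Kk_+$ define
$$
\Ll(\zeta)Y\;=\;h_+(\zeta)Y-Yh_-(\zeta)\;.
$$
Then $\Ll(\mu)$ is selfadjoint and $\Ll'(\mu)\geq2$. By Taylor's formula one can fix $r$, independently of $v$, such that
$$
\im\Ll(\mu+\imath\eta)\;\geq\;\eta\;,\qquad\|\Ll(\mu+\imath\eta)-\Ll(\mu)\|\;\leq\;C\eta\;,
\qquad|\mu+\imath\eta|\leq4r\;,\;\;\eta>0\;.
$$
Hence $m_Y(\zeta)=-\langle Y,\Ll(\zeta)^{-1}Y\rangle$ is analytic on this half-disc and $|m_Y|\leq\|Y\|^2/\eta$. By the resolvent identity, $\im m_Y(\mu+\imath\eta)$ is bounded above and below by constant multiples of $\eta\|(\Ll(\mu)+\imath\eta)^{-1}Y\|^2$. For an analytic function $\Psi$ with Hilbert-Schmidt values, put
$$
|\Psi|_\eta^2\;=\;\eta\int_{-r}^rd\mu\;\big\|(\Ll(\mu)+\imath\eta)^{-1}\Psi(\mu)\big\|^2\;.
$$
For $\eta\leq r$, the Poisson formula on the half-disc of radius $3r$ centered at $\imath\eta$ bounds the integral $\int_{-r}^rd\mu\,\im m_Y(\mu+\imath\eta)$ by $C\im m_Y(\imath\eta+\imath r)$. Thus $|Y|_\eta\leq C\|Y\|$ for constant $Y$. Expanding in a power series gives
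\begin{equation}
\label{eq-Seminorm}
|\Psi|_\eta\;\leq\;C\sup_{|\zeta|\leq4r}\|\Psi(\zeta)\|\;.
\end{equation}

For a Hilbert-Schmidt operator $W$ on the lattice Hilbert space, let $\Psi_W=Q_+(0)U^{-1}WU|_{\Kk_-}$, and write $\Psi_{jk}$ if $W=J\delta_j\delta_k^*$. The spectral theorem for $h_\pm$ and the convolution of two Poisson kernels give
$$
I_{jk}(v,\eta)\;=\;\pi\,|\Psi_{jk}|_{2\eta}^2\;.
$$
So \eqref{eq-Seminorm} proves the first bound in (i). By \eqref{eq-Sylvester}, $\Psi_{jj}=\frac12\Ll\Psi_{\partial_jS}$ for real $\mu$, and $\partial_jS$ is Hilbert-Schmidt by Proposition~\ref{prop-Disjoint}. This proves the second bound.

For (ii), a constant $Y$ equals $\Psi_{W(\zeta)}(\zeta)$ with $W(\zeta)=U(\zeta)YQ_-(0)U(\zeta)^{-1}$. The finite sections of $W(\zeta)$ converge in Hilbert-Schmidt norm, uniformly on $|\zeta|\leq4r$. So $Y$ is a uniform limit of finite combinations of the $\Psi_{jk}$ with bounded analytic coefficients. The hypothesis and \eqref{eq-Seminorm} now imply $|Y|_{2\eta_n}\to0$. Proposition~\ref{prop-Reflection} of the Appendix, applied to $m_Y(\,\cdot\,+2\imath\eta_n)$, gives $|m_Y(\imath\eta)|\leq3\|Y\|^2/r$ for small $\eta$. Thus $\|\Ll(\imath\eta)^{-1}\|\leq6/r$, and the same holds at $\eta=0$. Since $\sigma(\Ll(0))=\sigma(h_+(0))-\sigma(h_-(0))$, one can take $g=r/6$.
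\qedbox

\subsection{Absence of resonances}

Fix $j\neq k$. Let us call $(v,\mu,E)\in\Xi\times[-r,r]\times\RM$ {\em resonant} if there is a $v'\in\Xi$, differing from $v$ at most at $j$ and $k$, such that $(v'+\mu,E)$ has waves $\psi^\pm$ of type $\pm$ with $\psi^+_j\neq0$ and $\psi^-_k\neq0$.

\begin{proposi}
\label{prop-Null}
Almost no point is resonant.
\end{proposi}

\noindent{\bf Proof.} Put $T=A+v+\mu-EJ$. We first show that for almost every point there is a matrix $G$ with columns in $\Ww$ and $TG=\one$, all of whose entries and finite principal minors are non-zero.

Since $J$ links the two indices of each mode, the graph of $A-EJ$ on the set of indices is connected for all but countably many $E$. Fix such an $E$, and let $l_0,\ldots,l_n$ be a shortest path between two distinct indices. The $(l_0,l_n)$ entry of $(A+v-EJ)^{2n-1}$ is a polynomial in $v$. Its coefficient of $v_{l_1}\cdots v_{l_{n-1}}$ is the product of the matrix elements along the path, and so is non-zero. Hence, for almost every $v$, no entry of $(A+v-EJ-z)^{-1}$ vanishes identically in $z$. Neither does any principal minor, as one sees for large $z$. Fact (A2) of the Appendix then shows that $G=(T-\imath0)^{-1}$ has the required properties for almost every $\mu$.

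Suppose that such a point is resonant. Let $u$ range over the finitely supported perturbations with $\|v+\mu+u\|<\varepsilon$, and write $Q^u_\pm=Q_\pm(v+\mu+u)$. Let $B$ be a finite set containing the support of $u$, and denote restrictions to it by a subscript. Whenever $\det(\one+G_Bu)\neq0$, the map
$$
\phi\;\longmapsto\;\phi^u\;=\;\phi-Gu\,(\one+G_Bu)^{-1}\phi_B
$$
is a bijection from the kernel of $T$ in $\Ww$ onto that of $T+u$, with inverse $\psi\mapsto\psi+Gu\psi$. Note that $\phi^u_B=(\one+G_Bu)^{-1}\phi_B$, and that $Q^u_\pm\phi^u$ are waves of type $\pm$.

The resonance occurs at some $u=s\,\delta_j\delta_j^*+t\,\delta_k\delta_k^*$. By \eqref{eq-Disjoint} one has $\psi^+_k=0$, so $\psi^+$ stays in the kernel when $t$ is changed. The determinant
$$
(1+sG_{jj})(1+tG_{kk})-st\,G_{jk}G_{kj}
$$
does not vanish identically in $t$, because $G_{jk}G_{kj}\neq0$. After a small change of $t$ we therefore have $\psi^+=\phi^u$ for some $\phi$, and $(Q_+^u\phi^u)_j\neq0$ by continuity. The same argument applies to $\psi^-$. Passing to a generic linear combination, we obtain a single $\phi$ for which both sets
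$$
\Xx_\pm\;=\;\big\{l\;:\;(Q^u_\pm\phi^u)_l\neq0\mbox{ for some }u\big\}
$$
are non-empty.

After multiplication by the determinant, $(Q^u_\pm\phi^u)_l$ is real analytic on a convex set, in any finite number of variables. So \eqref{eq-Disjoint} implies that $\Xx_+$ and $\Xx_-$ are disjoint. Choose $m$ with $\phi_m\neq0$. At $u=0$ one has $\partial\phi^u_l/\partial u_m=-G_{lm}\phi_m\neq0$ for every $l$. Therefore $\Xx_+$ and $\Xx_-$ partition the index set, and $Q^u_+\phi^u=\chi_{\Xx_+}\phi^u$.

By connectedness, some $l\in\Xx_-$ has a neighbor in $\Xx_+$. The $l$-th component of the equation $(T+u)Q^u_+\phi^u=0$ reads
\begin{equation}
\label{eq-Relation}
\sum_{l'\in\Xx_+}T_{ll'}\,\phi^u_{l'}\;=\;0\;.
\end{equation}
This is a non-trivial linear relation whose coefficients do not depend on $u$. Let $B$ contain $m$ and all neighbors of $l$. For generic small $u$ supported in $B$, the vector $\phi^u_B$ has no vanishing entry. The Jacobian matrix of $u\mapsto\phi^u_B$, which is $-(\one+G_Bu)^{-1}G_B\diag(\phi_B^u)$, is then invertible. This contradicts \eqref{eq-Relation}.
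\qedbox

\begin{proposi}
\label{prop-Vanish}
For all $j,k$ one has $\int dv\,I_{jk}(v,\eta)\to0$ as $\eta\to0$.
\end{proposi}

\noindent{\bf Proof.} By Proposition~\ref{prop-Average}(i) we may assume $j\neq k$. Suppose that the integral is at least $2c$ along a sequence $\eta\to0$. Put $\tau^\pm=\sum_l\varpi_l\rho^\pm_{ll}$, and let $\Gg_\eta$ be the set of $(v,\mu,E)$ where
$$
\rho^+_{jj}\;\geq\;\max\{\kappa\tau^+,\sqrt\eta\}\;,\qquad
\rho^-_{kk}\;\geq\;\max\{\kappa\tau^-,\sqrt\eta\}\;.
$$
By Proposition~\ref{prop-Average}(i) and $\int dE\,\rho^\pm_{ll}\leq C$, the complement of $\Gg_\eta$ contributes at most $C(\kappa+\sqrt\eta)$ to the integral of $\rho^+_{jj}\rho^-_{kk}$. Fix $\kappa>0$ so small that $\Gg_\eta$ contributes at least $c$ for small $\eta$. On $\Gg_\eta$ the energy $E$ is bounded uniformly in $\eta$.

Let $\Gamma=S(v+\mu)J$ and let $T$ be as above. The inverse of $\eta^{-1}(\rho^++\rho^-)$ is
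$$
\Gamma^{-1}\big((H-E)^2+\eta^2\big)\;=\;T\,\Gamma\,T+\eta^2\,\Gamma^{-1}\;\geq\;C^{-1}(T^2+\eta^2)\;.
$$
Hence $\rho^++\rho^-\leq C\im(T-\imath\eta)^{-1}$. Non-negative $2\times2$ matrices $a,b$ satisfy
$$
\det(a+b)\;\geq\;a_{11}b_{22}-2|a_{12}b_{12}|\;\geq\;a_{11}b_{22}-a_{11}b_{11}-a_{22}b_{22}\;,
$$
and so
$$
\rho^+_{jj}\rho^-_{kk}\;\leq\;C\det\big(\im(T-\imath\eta)^{-1}\big)_{\{j,k\}}+\rho^+_{jj}\rho^-_{jj}+\rho^+_{kk}\rho^-_{kk}\;.
$$
The last two terms have integral $O(\eta)$. Let $\Gg'_\eta$ be the set of points that can be moved into $\Gg_\eta$ by changing $v_j$ and $v_k$. Integrating first over these two variables, Minami's estimate (A1) gives $c\leq C|\Gg'_\eta|+O(\eta)$. All $\Gg'_\eta$ lie in one set of finite measure, so the points belonging to infinitely many of them form a set of positive measure.

We claim that each such point is resonant, in contradiction to Proposition~\ref{prop-Null}. Pass to a subsequence along which the modified values of $v_j$ and $v_k$ converge. At the corresponding points of $\Gg_\eta$, put $\psi=\rho^+\delta_j/\rho^+_{jj}$. Then $\psi_j=1$ and $S\psi=\psi$. The positivity of $\rho^+$ and the spectral theorem give
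$$
\|\psi\|_\Ww^2\;\leq\;\frac{\tau^+}{\rho^+_{jj}}\;\leq\;\frac1\kappa\;,
\qquad
\|(H-E)\psi\|^2\;\leq\;\frac{C\eta}{\rho^+_{jj}}\;\leq\;C\sqrt\eta\;.
$$
By Proposition~\ref{prop-Disjoint}, any weak limit point in $\Ww$ is a wave of type $+$ with $\psi_j=1$. In the same way, $\rho^-\delta_k/\rho^-_{kk}$ produces a wave of type $-$ with $k$-th entry $1$.
\qedbox

\noindent{\bf Proof} of Theorem~\ref{theo-Rigid}: By Proposition~\ref{prop-Vanish} and a diagonal argument, the hypothesis of Proposition~\ref{prop-Average}(ii) holds for almost every $v\in\Xi$. Choose such $v^{(n)}$ tending to $0$ entrywise. By \eqref{eq-S} and Proposition~\ref{prop-Strong}(ii), one has $Jp_n(J(A+v^{(n)}))\geq c$ with polynomials $p_n$ of bounded degree and coefficients. A subsequence of them converges to some $p$, and strong convergence gives $Jp(JA)\geq c$.
\qedbox

\section{Growth rates of disordered systems}
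\label{sec-Growth}

We now assume the hypotheses of Theorem~\ref{theo-Krein}(i). The changes needed for (ii) are given at the end. Choose $\varepsilon\leq1$ such that the joint density of the two variables $v_j$ of a mode is bounded below on $[-3\varepsilon,3\varepsilon]^2$.

By ergodicity and full support, there is an $\omega_0$ with dense $\ZM^{d-1}$-orbit for which $\widehat H_{\omega_0}$ is connected. This operator is not strongly stable, since otherwise \eqref{eq-Strong} would extend to all $\omega$ by covariance and continuity. Theorem~\ref{theo-Rigid} thus provides a $v^0$ with $\|v^0\|\leq\varepsilon$ such that
$$
A^0\;=\;\widehat A_{\omega_0}+v^0\quad\mbox{is not $\varepsilon$-reflectionless.}
$$

\subsection{Active boxes}

The next result says that this failure can be detected in a finite box, whatever surrounds the box. Let $B^+$ be the $R$-neighborhood of $B$ in the half-space.

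\begin{proposi}
\label{prop-Active}
For every $M$ there are a box $B$ and $\theta\in(0,\varepsilon]$ with the following property. If $A'$ is a matrix over a finite set of sites containing $B^+$ and
$$
\im A'>0\;,\quad\|A'\|\leq M\;,\quad A'\chi_B=\chi_{B^+}A'\chi_B\;,\quad\|(A'-A^0)\chi_B\|\leq\theta\;,
$$
then
$$
\int_{-\varepsilon}^{\varepsilon}d\mu\;\big\|\chi_B\,\im\Gamma(A'+\mu\chi_B)\,\chi_B\big\|\;\geq\;\theta\;.
$$
\end{proposi}

\noindent{\bf Proof.} Otherwise there are counterexamples $A_n'$ with $\theta_n\to0$ and boxes $B_n$ exhausting the half-space. Write $\chi_n=\chi_{B_n}$. For $\im\zeta>0$ and real $E$, set $T_n=A_n'+\zeta\chi_n-EJ$ and $T=A^0+\zeta-EJ$. From $\im T_n\geq\im\zeta\,\chi_n$ one gets $\|\chi_nT_n^{-1}\chi_n\|\leq1/\im\zeta$. If $\phi$ is finitely supported and $n$ is large, then $T_n\phi$ and $T\phi$ are supported in $B_n$ and differ by at most $\theta_n\|\phi\|$. Hence $\chi_nT_n^{-1}\chi_nT\phi\to\phi$, and so $\chi_nT_n^{-1}\chi_n\to T^{-1}$ strongly. Dominated convergence in \eqref{eq-Gamma} gives
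$$
f_n(\zeta)\;=\;\langle\phi,\Gamma(A_n'+\zeta\chi_n)\phi\rangle\;\longrightarrow\;\langle\phi,\Gamma(A^0+\zeta)\phi\rangle\;.
$$
The $f_n$ are analytic on the closed upper half-plane and have non-negative real part. As $f_n(\imath)$ is bounded, the Herglotz representation gives $|f_n(\zeta)|\leq C/\im\zeta$ for $|\zeta|\leq1$. Moreover, $\im f_n\to0$ in $L^1(-\varepsilon,\varepsilon)$. By Proposition~\ref{prop-Reflection}, $A^0$ is $\varepsilon$-reflectionless, which is a contradiction.
\qedbox

We shall apply this to matrices
\begin{equation}
\label{eq-Sample}
A_N\;=\;\Pi_N(\widehat A_\omega+V)\Pi_N^*+Z\;,\qquad Z=Z^*\;,\quad\|Z\|\leq M_0\;,
\end{equation}
where $M_0$ is a constant fixed in Section~\ref{sec-Half}, depending only on the bulk family. Take $B$ and $\theta$ corresponding to $M=\|\widehat A\|+\lambda+M_0+1$. A translate of $B$ along the boundary is called {\em active} for $\omega$ if, after translating back, $\|(\widehat A_\omega-\widehat A_{\omega_0})\chi_B\|<\frac\theta4$. This condition defines a non-empty open subset of $\Omega$. By the ergodic theorem, almost surely for large $N$ one can select at least $cN^{d-1}$ disjoint active boxes whose $R$-neighborhoods lie in $\Lambda_N$. The selection depends only on $\omega$ and $N$.

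\subsection{Finite samples}

Let $\chi$ be the projection onto the selected boxes, $n$ its rank, and $\EE_\chi$ the expectation over the disorder in these boxes alone.

\begin{proposi}
\label{prop-Kotani}
Suppose that $Z\chi=0$ and that $Z$ does not depend on the disorder in the selected boxes. Then, with constants independent of $N$, $\omega$, $Z$ and the remaining disorder,
$$
\EE_\chi F(A_N)\;\geq\;c\,n\;,\qquad{\rm Var}_\chi F(A_N)\;\leq\;C\,n\;.
$$
\end{proposi}

\noindent{\bf Proof.} Fix $\eta'\in(0,\frac\theta4]$. For $0\leq\eta\leq\frac\theta4$, let $A(\eta)=A_N+\imath\eta'+\imath\eta\chi$ and $\Gamma=\chi\Gamma(A(\eta))\chi$, and set
$$
f(\eta)\;=\;\frac1n\,\EE_\chi F(A(\eta))\;,\qquad
a(\eta)\;=\;\frac1n\,\EE_\chi\Tr\re\Gamma\;,\qquad
b(\eta)\;=\;\frac1n\,\EE_\chi\Tr|\im\Gamma|\;.
$$
By \eqref{eq-dF} one has $f'=a$. We claim that for $\eta>0$
\begin{equation}
\label{eq-Three}
0\;\leq\;a\;\leq\;C_1\;,\qquad b\;\geq\;c_1\;,\qquad a^2+b^2\;\leq\;(f/\eta)^2\;.
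\end{equation}

The first bound is Wegner's argument. By the Schur complement formula, the $j$-th diagonal entry of $(A(\eta)-EJ)^{-1}$ equals $(v_j+\xi)^{-1}$, where $\im\xi>0$ and $\xi$ does not depend on $v_j$. Its imaginary part thus has expectation bounded in terms of the density, and it is $O(E^{-2})$ for large $E$. Now use \eqref{eq-Gamma}.

For the second bound, note that $\Tr|\im\Gamma|\geq\sum_i\|\chi_{B_i}\im\Gamma\,\chi_{B_i}\|$, where the $B_i$ are the selected boxes. Identify $B_i$ with $B$. As the density is bounded below, every function $q\geq0$ of the disorder in $B$ has expectation at least
$$
c\int_{\|u\|\leq\theta/4}du\int_{-\varepsilon}^\varepsilon d\mu\;q(v^0+u+\mu)\;.
$$
When the disorder in $B$ equals $v^0+u$, the matrix $A(\eta)$ satisfies the hypotheses of Proposition~\ref{prop-Active}. So each box contributes at least a fixed positive amount.

For the third bound, let $U$ be a unitary on $\Ran\chi$. The function
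$$
\zeta\;\longmapsto\;F\big(A_N+\imath\eta'+\imath\eta\,(\one+\zeta U)(\one-\zeta U)^{-1}\chi\big)
$$
is positive and harmonic on the unit disc. By Harnack's inequality, its gradient at $0$ is at most twice its value. In view of \eqref{eq-dF}, this means $\eta\,|\Tr(\Gamma U)|\leq F(A(\eta))$. Take $U=\cos\varphi-\imath\sin\varphi\,\sgn(\im\Gamma)$, with $\sgn0=1$. Then
$$
\cos\varphi\,\Tr\re\Gamma+\sin\varphi\,\Tr|\im\Gamma|\;\leq\;F(A(\eta))/\eta\;.
$$
Taking expectations and optimizing over $\varphi$ completes the proof of \eqref{eq-Three}.

Now let $C_2=C_1+1$ and $\eta_0=\frac\theta4\exp(-3C_2^2/c_1^2)$, and suppose that $f(0)\leq\eta_0$. On $[\eta_0,\frac\theta4]$ the function $y=f/\eta$ then satisfies $0\leq y\leq C_2$ and
$$
-\,\eta\,y'\;=\;y-a\;\geq\;\frac{b^2}{y+a}\;\geq\;\frac{c_1^2}{2C_2}\;.
$$
Integration gives $y(\eta_0)\geq\frac32C_2$, a contradiction. Therefore $f(0)>\eta_0$, and the limit $\eta'\to0$ yields the first claim.

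For the variance, let $A_N$ and $A_N^\sharp$ differ only in the values $s,s^\sharp$ of one $v_j$. The principal value of $\int dE\,\log|\frac{E-z}{E-z^\sharp}|$ is $\pi(|\im z|-|\im z^\sharp|)$, and so
$$
F(A_N)-F(A_N^\sharp)\;=\;\frac1\pi\int dE\;\log\left|\frac{\det(A_N-EJ)}{\det(A_N^\sharp-EJ)}\right|\;.
$$
For large $E$ the integrand is $O(E^{-2})$, since $J_{jj}=0$. For almost every $E$ it has the form $\log|\ell(s)/\ell(s^\sharp)|$ with a non-zero complex affine function $\ell$. The norm of this in $L^2([-\lambda,\lambda]^2)$ is bounded independently of $\ell$. By Minkowski's inequality and the boundedness of the density, resampling one mode thus changes $F$ by a bounded amount in mean square. The Efron-Stein inequality gives the second claim.
\qedbox

To turn this into statements on modes and particle numbers, we use Pontryagin's observation that unstable subspaces are neutral.

\begin{proposi}
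\label{prop-Pontryagin}
Let $H_N=JA_N$, and let $\chi_\partial$ be the projection onto a set $\partial$ of indices. Suppose that
\begin{equation}
\label{eq-ModuloBoundary}
Jp(H_N)\;\geq\;c-C\chi_\partial
\end{equation}
for a real polynomial $p$. Then $H_N$ has at most $2|\partial|$ non-real eigenvalues. Moreover, with $C'$ depending only on $C/c$,
$$
t\,F(A_N)\;\leq\;C'\,|\partial|+\sum_{j\in\partial}\log\big(1+\|e^{\imath tH_N^*}\delta_j\|^2\big)\;,\qquad t\geq0\;.
$$
\end{proposi}

\noindent{\bf Proof.} The spectrum of $H_N$ is symmetric under complex conjugation. Let $\Uu$ be the spectral subspace for $\im z>0$, and $\iota$ its inclusion map. The dynamics preserves the form $J$ and tends to zero on $\Uu$ as $t\to-\infty$. So this form vanishes on $\Uu$, and by invariance so does the form $Jp(H_N)$. Now \eqref{eq-ModuloBoundary} gives $\|\chi_\partial\psi\|^2\geq\frac cC\|\psi\|^2$ on $\Uu$, and in particular $\dim\Uu\leq|\partial|$. The determinant of $e^{-\imath tH_N}$ on $\Uu$ has squared modulus $e^{tF(A_N)}$. With $Y=\chi_\partial e^{-\imath tH_N}$ it follows that
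$$
(c/C)^{\dim\Uu}\,e^{tF(A_N)}\;\leq\;\det(\iota^*Y^*Y\iota)\;\leq\;\det(\one+YY^*)\;.
$$
Hadamard's inequality bounds the last determinant by the product of its diagonal entries.
\qedbox

\subsection{Passage to the half-space}
\label{sec-Half}

The instability of a cube could be due to any of its faces. To single out the bottom one, we close the other faces in an exactly stable way.

Let $V^\circ$ agree with $V$ at all depths exceeding those that occur in $B$, and vanish on the rest of $\ZM^d$. The bulk operator $J(A_\omega+V^\circ)$ is strongly stable. Let $X$ and $D$ be given by Proposition~\ref{prop-Strong}, with compressions $X_N$ and $D_N$ to $\Lambda_N$. Define
\begin{equation}
\label{eq-Closure}
A_N^{\rm st}\;=\;e^{-X_N}D_Ne^{-X_N}\;,\qquad
Z\;=\;\chi'\big(A_N^{\rm st}-\Pi_N(A_\omega+V^\circ)\Pi_N^*\big)\chi'\;,
\end{equation}
where $\chi'$ projects onto the depths larger than $\sqrt N$. The norm of $Z$ is bounded by a constant $M_0$ which depends only on the strongly stable family $H_\omega+Jv$, and in particular not on $B$. For large $N$, this $Z$ satisfies the hypotheses of Proposition~\ref{prop-Kotani}. Since $JA_N^{\rm st}=e^{X_N}JD_Ne^{-X_N}$ and $JD_N$ is selfadjoint,
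\begin{equation}
\label{eq-Bounded}
\big\|e^{-\imath tJA_N^{\rm st}}\big\|\;\leq\;C\qquad\mbox{for all }t\mbox{ and }N\;.
\end{equation}
By Proposition~\ref{prop-Strong}, $X$ and $D$ are uniform limits of finite-range operators. For finite-range operators, the compression of a product and the product of the compressions differ only near the boundary. Hence, for every $\gamma>0$, there is an $\ell$ independent of $N$, $\omega$ and $V$ such that $Z$ lies within $\gamma$ of a selfadjoint matrix of range $\ell$ supported within distance $\ell$ of the boundary of $\Lambda_N$.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Krein}: Let $p$ be a polynomial with $Jp(H_\omega+JV)\geq c$ for all configurations. Consider \eqref{eq-Sample}, either with $Z=0$ or with \eqref{eq-Closure}. If $Z$ is replaced by the above approximation, then $Jp(H_N)$ differs from $\Pi_NJp(H_\omega+JV)\Pi_N^*$ only by a bounded matrix supported within a fixed distance $w$ of the boundary of $\Lambda_N$. The replacement costs $O(\gamma)$ in norm. For small $\gamma$ we obtain \eqref{eq-ModuloBoundary} with uniform constants, where $\partial$ is the boundary layer of width $w$. In particular, $|\partial|\leq CN^{d-1}$.

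First take $Z=0$. Proposition~\ref{prop-Kotani} and Chebyshev's inequality give $F(A_N)\geq cN^{d-1}$ with probability tending to $1$. By Proposition~\ref{prop-Pontryagin}, this sum has at most $CN^{d-1}$ non-zero terms, and each is at most $\|A_N\|$. This implies (U3).

Next take $Z$ from \eqref{eq-Closure}. The same two propositions give, for large $N$,
\begin{equation}
\label{eq-Final}
c\,t\,N^{d-1}\;\leq\;C\,N^{d-1}+\sum_{j\in\partial}\EE\log\big(1+\|e^{\imath tH_N^*}\delta_j\|^2\big)\;.
\end{equation}
Fix $t$ and let $N\to\infty$. All operators involved are uniformly bounded and uniformly approximable by finite-range operators. Expanding the exponential therefore shows that, up to a uniform error $o(1)$, the vector $e^{\imath tH_N^*}\delta_j$ depends only on the matrix elements within distance $\frac12\sqrt N$ of $j$. The indices in $\partial$ fall into three groups.

\begin{itemize}
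\item If $j$ has depth at least $2\sqrt N$, then $A_N$ agrees with $A_N^{\rm st}$ near $j$. By \eqref{eq-Bounded} the summand is at most $C+o(1)$, with $C$ independent of $t$.
\item If $j$ has depth at most $w$ and distance at least $\sqrt N$ from the other faces, then $A_N$ agrees with $\widehat A_\omega+V$ near $j$. Up to $o(1)$, the summand is that of the half-space system, which is invariant under translations along the boundary.
\item There are $O(N^{d-3/2})$ remaining indices, each contributing at most $C(1+t)$.
\end{itemize}

\noindent Divide \eqref{eq-Final} by $N^{d-1}$ and use \eqref{eq-Occupation}. In the limit one finds $ct\leq C+C\,\EE\log(1+{\mathfrak n}_w(t))$, which is (U2).

The pair $(\omega,V)$ is ergodic under $\ZM^{d-1}$, being the product of an ergodic and a mixing system. So $\|e^{-\imath t(\widehat H_\omega+JV)}\|$ is almost surely constant, and by (U2) and \eqref{eq-Occupation} it grows exponentially in $t$. The spectral radius formula and the spectral mapping theorem give (U1). This proves (i).

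For (ii), apply Theorem~\ref{theo-Rigid} and Proposition~\ref{prop-Active} on $\ZM^d$, and translate $B$ in all directions. With probability tending to $1$ there are then $cN^d$ disjoint active boxes. Take $Z=0$ and let $\partial$ consist of all indices, so that \eqref{eq-ModuloBoundary} holds trivially. Propositions~\ref{prop-Kotani} and \ref{prop-Pontryagin} give (U3) and \eqref{eq-Final} with $N^d$ in place of $N^{d-1}$. Near all but $o(N^d)$ indices, $A_N$ agrees with $A_\omega+V$. Now (U2) and (U1) follow as before.
\qedbox

\appendix

\section{Tools from analysis}

Two published results on resolvents are used in Section~\ref{sec-Rigid}. Let $T$ be a bounded selfadjoint operator.

\begin{itemize}
\item[(A1)] For $j\neq k$ and $\eta>0$,
$$
\int_{\RM^2}ds\,dt\;\det\Big(\im\big(T+s\,\delta_j\delta_j^*+t\,\delta_k\delta_k^*-\imath\eta\big)^{-1}\Big)_{\{j,k\}}\;\leq\;\pi^2\;.
$$
This is due to Minami \cite{Min} for real $T$ and to Graf and Vaghi \cite{GV} in general.

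\item[(A2)] If $W$ is Hilbert-Schmidt, then $W(T-\mu-\imath\eta)^{-1}W^*$ converges in Hilbert-Schmidt norm as $\eta\downarrow0$, for almost every $\mu\in\RM$ (Section~6.1 of \cite{Yaf}). We use this with $W=\varpi^{1/2}$. Furthermore, a polynomial in finitely many entries of $(T-z)^{-1}$ is a function of bounded type in the upper half-plane. Unless it vanishes identically, its boundary values are therefore non-zero almost everywhere.
\end{itemize}

\noindent The last tool is a variant of the reflection principle.

\begin{proposi}
\label{prop-Reflection}
Let $f_n$ be analytic on $\{|\zeta|<r,\ \im\zeta>0\}$ and continuous up to $(-r,r)$. Suppose that $|f_n(\zeta)|\leq M/\im\zeta$, that $f_n\to f$ pointwise on the open half-disc, and that $\im f_n\to0$ in $L^1(-r,r)$. Then $f$ continues analytically to $|\zeta|<r$, is real on $(-r,r)$, and satisfies $|f(\zeta)|\leq3M/r$ for $|\zeta|\leq\frac r2$.
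\end{proposi}

\noindent{\bf Proof.} Put
$$
g_n(\zeta)\;=\;f_n(\zeta)-\frac1\pi\int_{-r}^rd\mu\;\frac{\im f_n(\mu)}{\mu-\zeta}\;.
$$
The imaginary part of $g_n$ vanishes on $(-r,r)$, so $g_n$ extends to the disc by reflection. There $|g_n(\zeta)|\leq(M+o(1))/|\im\zeta|$. On the circle $|\zeta|=s<r$ one has $|s^2-\zeta^2|=2s|\im\zeta|$. The maximum principle, followed by $s\to r$, gives $|r^2-\zeta^2|\,|g_n(\zeta)|\leq2r(M+o(1))$ on the whole disc. Since $g_n\to f$ on the upper half-disc, Vitali's theorem concludes the proof.
\qedbox

\begin{thebibliography}{PHMC}

\bibitem[Bar]{Bar} R.~Barnett, {\sl Edge-state instabilities of bosons in a topological band}, Phys. Rev. A {\bf 88}, 063631 (2013).

\bibitem[CLC]{CLC} G.~Chaudhary, M.~Levin, A.~A.~Clerk, {\sl A simple approach to characterizing band topology in bosonic pairing Hamiltonians}, arXiv:2104.07449 (2021).

\bibitem[DK]{DK} Ju.~L.~Daleckii, M.~G.~Krein, {\sl Stability of Solutions of Differential Equations in Banach Space} (AMS, Providence, 1974).

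\bibitem[GLB]{GLB} B.~Galilo, D.~K.~K.~Lee, R.~Barnett, {\sl Selective population of edge states in a 2D topological band system}, Phys. Rev. Lett. {\bf 115}, 245302 (2015).

\bibitem[GCT]{GCT} A.~Gardin, E.~Cobanera, G.~C.~Tettamanzi, {\sl Many-body symmetry protected bulk-boundary correspondences for Bosonic dynamical matrices}, arXiv:2612.04660 (2026).

\bibitem[GV]{GV} G.~M.~Graf, A.~Vaghi, {\sl A remark on the estimate of a determinant by Minami}, Lett. Math. Phys. {\bf 79}, 17--22 (2007).

\bibitem[HM]{HM} G.~I.~Hagstrom, P.~J.~Morrison, {\sl Continuum Hamiltonian Hopf bifurcation II}, arXiv:1308.6161 (2013).

\bibitem[JL]{JL} V.~Jak\v{s}i\'c, Y.~Last, {\sl Spectral structure of Anderson type Hamiltonians}, Invent. Math. {\bf 141}, 561--577 (2000).

\bibitem[Kat]{Kat} T.~Kato, {\sl Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\bibitem[KRS]{KRS} J.~Kellendonk, T.~Richter, H.~Schulz-Baldes, {\sl Edge current channels and Chern numbers in the integer quantum Hall effect}, Rev. Math. Phys. {\bf 14}, 87--119 (2002).

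\bibitem[Kot]{Kot} S.~Kotani, {\sl Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in {\sl Stochastic Analysis}, 225--248 (North-Holland, Amsterdam, 1984).

\bibitem[Lan]{Lan} H.~Langer, {\sl Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. {\bf 948}, 1--46 (Springer, Berlin, 1982).

\bibitem[Min]{Min} N.~Minami, {\sl Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Commun. Math. Phys. {\bf 177}, 709--725 (1996).

\bibitem[PHMC]{PHMC} V.~Peano, M.~Houde, F.~Marquardt, A.~A.~Clerk, {\sl Topological quantum fluctuations and traveling wave amplifiers}, Phys. Rev. X {\bf 6}, 041026 (2016).

\bibitem[PSB]{PSB} V.~Peano, H.~Schulz-Baldes, {\sl Topological edge states for disordered bosonic systems}, J. Math. Phys. {\bf 59}, 031901 (2018); arXiv:1708.08798.

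\bibitem[PS]{PS} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and Boundary Invariants for Complex Topological Insulators: From $K$-Theory to Physics} (Springer, Cham, 2016).

\bibitem[SMMO]{SMMO} R.~Shindou, R.~Matsumoto, S.~Murakami, J.~Ohe, {\sl Topological chiral magnonic edge mode in a magnonic crystal}, Phys. Rev. B {\bf 87}, 174427 (2013).

\bibitem[UFCV]{UFCV} M.~Ughrelidze, V.~P.~Flynn, E.~Cobanera, L.~Viola, {\sl Quantum criticality beyond thermodynamic stability}, arXiv:2605.04153 (2026).

\bibitem[Weg]{Weg} F.~Wegner, {\sl Bounds on the density of states in disordered systems}, Z. Phys. B {\bf 44}, 9--15 (1981).

\bibitem[Yaf]{Yaf} D.~R.~Yafaev, {\sl Mathematical Scattering Theory: General Theory} (AMS, Providence, 1992).

\bibitem[YS]{YS} V.~A.~Yakubovich, V.~M.~Starzhinskii, {\sl Linear Differential Equations with Periodic Coefficients} (Wiley, New York, 1975).

\end{thebibliography}

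\end{document}
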